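\documentclass{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\thisname}{}
\newtheorem*{generic*}{\thisname}
\newenvironment{restated}[1]{\renewcommand{\thisname}{#1}\begin{generic*}}{\end{generic*}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ed}{ed}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pj}{\mathbb{P}}

\title{Infinitesimal counterexamples to Tossici's conjecture}
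\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract:} Tossici conjectured that the essential dimension of a finite commutative unipotent group scheme is at least the nilpotency index of its Verschiebung. We disprove this over every field of characteristic $2$, using infinitesimal group schemes with one-dimensional Lie algebra. The kernel of $F-V$ on Witt vectors of length $n$ has Verschiebung of nilpotency index $n$, and we show that its essential dimension is at most $\lceil 2n/3\rceil$. For $n=3$ it is exactly $2$, and a versal torsor is given by an action on an explicit affine cubic surface.
\end{abstract}

\section{Introduction}

Let $k$ be a field and $G$ be a finite $k$-group scheme. The \textit{essential dimension} $\ed_k(G)$ is the least integer $d$ such that every $G$-torsor over a field $K\supseteq k$ descends to an intermediate field of transcendence degree at most $d$ over $k$ \cite{BR,BF}. It is particularly hard to compute when $k$ has characteristic $p>0$ and $G$ is unipotent. For $G$ commutative unipotent of order $p^n$, Tossici and Vistoli proved that
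\begin{equation}\label{TVbounds}
\dim_k(\Lie(G))\leq\ed_k(G)\leq n
\end{equation}
\cite[Theorems 1.2 and 1.4]{TV}. Ledet conjectured that the upper bound is attained by $\Z/p^n\Z$ \cite{Ledet}. Tossici extended this prediction to group schemes, in terms of the least integer $n_V(G)$ such that the $n_V(G)$-th iterate of the Verschiebung of $G$ vanishes.

\begin{conjecture}\label{conj}
If $k$ has positive characteristic and $G$ is a finite commutative unipotent $k$-group scheme, then $\ed_k(G)\geq n_V(G)$ \cite[Conjecture 1.4]{Tossici}.
\end{conjecture}

It is shown in \cite[\S2]{Tossici} that the conjecture splits into an \'etale case, which is Ledet's conjecture, and an infinitesimal case, and that it holds for group schemes of height one. Fakhruddin proved it for $n_V(G)=2$ \cite{Fakhruddin}. To our knowledge, the literature leaves both cases open from $n_V(G)=3$ on; see \cite{Shukla} for a recent account of the \'etale one. Gouthier proved that, over a perfect field, an infinitesimal commutative unipotent group scheme $G$ acts rationally and generically freely on all varieties of dimension at least $\dim_k(\Lie(G))$ \cite[Theorem 1.4]{Gouthier}, and proposed this as a step towards the infinitesimal case. The conjecture says that no such action in dimension less than $n_V(G)$ can produce all $G$-torsors.

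In this paper we show that some of them do. Let $W_n$ be the group scheme of Witt vectors of length $n$ and set
$$G_n=\ker(F-V\colon W_n\rightarrow W_n).$$
This is an infinitesimal commutative unipotent group scheme of order $p^n$ with one-dimensional Lie algebra, and $n_V(G_n)=n$. In view of \eqref{TVbounds}, Conjecture \ref{conj} predicts that $\ed_k(G_n)=n$.

\begin{thm}\label{mainthm}
Let $k$ be any field of characteristic $2$. Then $\ed_k(G_3)=2$, and
$$\ed_k(G_n)\leq\left\lceil\frac{2n}{3}\right\rceil$$
for all $n\geq1$. In particular, Conjecture \ref{conj} fails for $G_n$ for every $n\geq3$, and $n_V(G)-\ed_k(G)$ is unbounded on infinitesimal commutative unipotent $k$-group schemes.
\end{thm}

Over an algebraically closed field, $G_{2m}$ is isomorphic to the $p^m$-torsion of a supersingular elliptic curve \cite[Corollary 3.5]{Gouthier2}. The Theorem therefore has the following consequence.

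\begin{corollary}
Let $E$ be a supersingular elliptic curve over an algebraically closed field $k$ of characteristic $2$. Then $\ed_k(E[2^m])\leq\lceil 4m/3\rceil$. For every $m\geq2$ this is less than the conjectured value $2m$.
\end{corollary}

We deduce the Theorem from a normal form: over any field of characteristic $2$, every $G_n$-torsor is represented by a Witt vector in which every third coordinate is zero (Proposition \ref{normalform}). The difficulty is to reach this form without extending the field. Indeed, Reichstein and Vistoli showed that torsors under constant $p$-groups need only one parameter once extensions of degree prime to $p$ are allowed \cite{RV}, and this does not contradict the conjecture. For $n=3$ we have to find a rational point on a conic bundle over the affine line. We obtain it from three successive inseparable substitutions, which reduce the problem to a quintic, then to a cubic, and finally to a linear equation.

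The case $n_V(G)=2$ rests on a regularization result: a rational action on a curve which is equivariantly dominated by a regular action on a normal projective variety extends to the normal projective model of the curve \cite[Proposition 2.2]{Fakhruddin}. The surface behind Theorem \ref{mainthm} shows that one cannot similarly reduce to smooth projective models in dimension two.

\begin{prop}\label{surface}
Let $k$ be algebraically closed of characteristic $2$. The group scheme $G_3$ acts freely on the smooth rational surface
$$S=\{z^2+xy^2+y+x^2=0\}\subseteq\A^3_k,$$
and there is a dominant $G_3$-equivariant rational map $W_3\dashrightarrow S$. However, $S$ is not equivariantly birational to any smooth projective surface with a regular $G_3$-action.
\end{prop}

Our construction is specific to characteristic $2$. We do not decide Conjecture \ref{conj} in odd characteristic or for \'etale group schemes, and we do not determine $\ed_k(G_n)$ for $n\geq4$.

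\vspace{1em}
\noindent\textbf{Outline of the paper.} Section \ref{witt} describes $G_n$-torsors by Witt vectors and turns the case $n=3$ into a single equation. Section \ref{polys} contains the two lemmas used to solve it. In Section \ref{edsection} we establish the normal form and prove Theorem \ref{mainthm}. In Section \ref{actions} we return to rational actions and prove Proposition \ref{surface}.

\section{Witt vectors and torsors}\label{witt}

In this section $k$ is a field of characteristic $p>0$ and $K$ is a field containing $k$. Torsors and cohomology are taken in the fppf topology. References for Witt vectors are \cite[V.\S1]{DG} and \cite[II.\S6]{Serre}.

\subsection{The group schemes \texorpdfstring{$G_n$}{Gn}}

Since $W_n$ is defined over $\F_p$, its Frobenius and Verschiebung are endomorphisms. They are given by
$$F(w_0,\dots,w_{n-1})=(w_0^p,\dots,w_{n-1}^p),\qquad V(w_0,\dots,w_{n-1})=(0,w_0,\dots,w_{n-2}).$$
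We write $\phi=F-V$, whatever the length. The kernel $G_n$ of $\phi$ is defined by $w_0^p=0$ and $w_i^p=w_{i-1}$ for $i\geq1$. Hence
$$G_n=\spec\big(k[t]/(t^{p^n})\big),\qquad w=(t^{p^{n-1}},\dots,t^p,t).$$
The Verschiebung of $G_n$ is the restriction of $V$, by functoriality. Since $V^n=0$ and $V^{n-1}(w)=(0,\dots,0,t^{p^{n-1}})\neq0$, we have $n_V(G_n)=n$.

\begin{lemma}\label{torsors}
The map $u\mapsto\phi^{-1}(u)$ induces an isomorphism
$$W_n(K)/\phi(W_n(K))\simeq H^1(K,G_n),$$
functorial in $K$. In particular, the torsor represented by $u=(u_0,\dots,u_{n-1})$ descends to $k(u_0,\dots,u_{n-1})$.
\end{lemma}

\begin{proof}
The group $W_n$ is smooth and connected and $\phi$ has finite kernel, so $\phi$ is faithfully flat. Moreover $H^1(K,W_n)=0$, because $W_n$ is an iterated extension of copies of $\G_a$. The statement follows from the cohomology sequence of $0\rightarrow G_n\rightarrow W_n\xrightarrow{\phi}W_n\rightarrow0$.
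\end{proof}

\begin{defi}[Equivalent vectors]
Two elements of $W_n(K)$ are \textit{equivalent} if their difference lies in $\phi(W_n(K))$, that is, if they represent the same $G_n$-torsor.
\end{defi}

\begin{rmk}\label{tails}
Let $0\leq m<n$. The map $\iota\colon W_{n-m}\rightarrow W_n$ inserting $m$ initial zeros is a homomorphism commuting with $\phi$, and so are the truncation maps. Moreover
$$(u_0,\dots,u_{n-1})=(u_0,\dots,u_{m-1},0,\dots,0)+\iota(u_m,\dots,u_{n-1}).$$
Adding $\phi(\iota(w))$ to $u$ therefore preserves the first $m$ coordinates and adds $\phi(w)$ to the tail $(u_m,\dots,u_{n-1})\in W_{n-m}(K)$.
\end{rmk}

The only lower bound we need is the following.

\begin{prop}\label{lower}
For $n\geq2$ one has $\ed_k(G_n)\geq2$.
\end{prop}

\begin{proof}
We have $\ed_k(G_n)\geq1$ by \eqref{TVbounds}. By \cite[Theorem 1.1]{Fakhruddin}, an infinitesimal group scheme of essential dimension one is either some $\alpha_{p^m}$ or a form of some $\mu_{p^m}$. But $G_n$ is unipotent with non-zero Verschiebung.
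\end{proof}

\subsection{Length three in characteristic two}

From now on $p=2$. Over any $\F_2$-algebra, the sum of two vectors $u,v$ of length three has coordinates
\begin{equation}\label{addition}
\begin{aligned}
(u+v)_0&=u_0+v_0,\\
(u+v)_1&=u_1+v_1+u_0v_0,\\
(u+v)_2&=u_2+v_2+u_1v_1+u_0v_0(u_1+v_1)+u_0^3v_0+u_0v_0^3.
\end{aligned}
\end{equation}

\begin{lemma}\label{equation}
Let $a,b,c,x,y,z$ be elements of an $\F_2$-algebra and set
$$A(x)=ax^2+x+b,\qquad P(x)=ax^6+ax^3+(1+ab+a^3)x^2+bx+c.$$
Then
$$(a,b,c)+\phi(x,y,z)=\big(a+x^2,\ A(x)+y^2,\ z^2+A(x)y^2+y+P(x)\big).$$
\end{lemma}

\begin{proof}
Call $(a',b',c')$ the left hand side, so that
$$(a',b',c')+(0,x,y)=(a,b,c)+(x^2,y^2,z^2).$$
By \eqref{addition} this means that
\begin{align*}
a'&=a+x^2,\\
b'+x&=b+y^2+ax^2,\\
c'+y+b'x&=c+z^2+by^2+ax^2(b+y^2)+a^3x^2+ax^6.
\end{align*}
The second line gives $b'=A(x)+y^2$. Substituting in the third, we get
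$$c'=z^2+(b+ax^2+x)y^2+y+\big(xA(x)+abx^2+a^3x^2+ax^6+c\big),$$
and the last bracket is $P(x)$.
\end{proof}

To make the third coordinate of $(a,b,c)\in W_3(K)$ vanish, we must therefore solve
\begin{equation}\label{conicbundle}
z^2+A(x)y^2+y=P(x)
\end{equation}
with $x,y,z\in K$.

\begin{rmk}
For fixed $x$, equation \eqref{conicbundle} defines a conic. This reflects the embedding of $G_2$ in $\mathrm{PGL}_{2}$, which is peculiar to characteristic $2$. Such subgroup schemes of $\mathrm{PGL}_2$ are studied in \cite{GT}.
\end{rmk}

\section{Polynomials modulo an additive subgroup}\label{polys}

In this section $K$ is any field of characteristic $2$ and $a\in K$ is fixed.

\begin{defi}[Congruence modulo $M_a$]
Let
$$M_a=\{\zeta^2+a\gamma^2+\gamma\mid\zeta,\gamma\in K\}.$$
This is an additive subgroup of $K$. For $f,g\in K$ we write $f\equiv g$ if $f-g\in M_a$.
\end{defi}

Congruences can be added but not multiplied. We only use the two rules
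\begin{equation}\label{rules}
\xi^2\equiv0,\qquad a\xi^2\equiv\xi\qquad\text{for all }\xi\in K.
\end{equation}

\begin{rmk}
These rules are classical. For $a\neq0$, one has $f\in M_a$ exactly when the quaternion algebra $[af,a)$ splits, and the second rule is the relation given by the Cartier operator on the forms $f\,da$. For $a\notin K^2$, the equation $\zeta^2+a\gamma^2+\gamma=0$ defines the unirational wound unipotent group considered by Oesterl\'e \cite{Oesterle}. We do not need these interpretations.
\end{rmk}

A substitution of the form $T\mapsto T^2+\text{constant}$ doubles the degree of a polynomial, whereas \eqref{rules} removes some terms and halves the degree of others. In the next two lemmas the constant is chosen so that the degree drops overall.

\begin{lemma}\label{cubic}
Let $f\in K[T]$ have degree exactly $3$. Then there exists $\theta\in K$ with $f(\theta)\equiv0$.
\end{lemma}

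\begin{proof}
Write $f=f_3T^3+f_2T^2+f_1T+f_0$ and set
$$\nu=f_1+af_3,\qquad\omega=af_2+f_0,\qquad\theta=\frac{f_2+a\nu^2+\omega^2}{f_3}.$$
By \eqref{rules},
$$f_3\theta^3+f_2\theta^2=\theta^2(a\nu^2+\omega^2)=a(\nu\theta)^2+(\omega\theta)^2\equiv\nu\theta.$$
It follows that
\begin{align*}
f(\theta)\equiv(\nu+f_1)\theta+f_0&=af_3\theta+f_0\\
&=af_2+(a\nu)^2+a\omega^2+f_0=(a\nu)^2+a\omega^2+\omega\equiv0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{quintic}
Let $b\in K$ be non-zero, let $e_0,e_1,e_2,e_4\in K$ be arbitrary, and let
$$g=T^5+e_4T^4+ab^2T^3+e_2T^2+e_1T+e_0.$$
Then there exists $\eta\in K$ with $g(\eta)\equiv0$.
\end{lemma}

\begin{proof}
Set $\mu=ab^2e_4+e_2$, so that
$$g=(T^4+ab^2T^2)(T+e_4)+\mu T^2+e_1T+e_0.$$
For $\theta\in K$, let $\eta=\theta^2+a\mu^2+e_4$. Then
\begin{align*}
(\eta^4+ab^2\eta^2)(\eta+e_4)&=(\eta^4+ab^2\eta^2)(\theta^2+a\mu^2)\\
&=(\eta^2\theta+ab\mu\eta)^2+a(\mu\eta^2+b\eta\theta)^2\\
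&\equiv\mu\eta^2+b\eta\theta.
\end{align*}
The two terms $\mu\eta^2$ cancel, and we obtain
$$g(\eta)\equiv(b\theta+e_1)\eta+e_0=(b\theta+e_1)(\theta^2+a\mu^2+e_4)+e_0.$$
Since $b\neq0$, the right hand side is a polynomial in $\theta$ of degree exactly $3$. We conclude by Lemma \ref{cubic}.
\end{proof}

\section{Essential dimension}\label{edsection}

We first solve \eqref{conicbundle}, and then pass to arbitrary length by treating three coordinates at a time.

\subsection{The group scheme of order eight}

\begin{prop}\label{three}
Let $K$ be any field of characteristic $2$. Every element of $W_3(K)$ is equivalent to one of the form $(r,s,0)$.
\end{prop}

\begin{proof}
Let $(a,b,c)\in W_3(K)$. By Lemma \ref{equation}, adding $\phi(0,1,0)$ replaces $b$ by $b+1$, so we may assume that $b\neq0$. We have to solve \eqref{conicbundle} in $K$. All congruences below are modulo $M_a$.

\vspace{0.5em}
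\textit{\underline{First step (a substitution for $x$)}}:

Set $\beta=b+ab^2$ and $x_0=b+a\beta^2$. For an element $\eta\in K$, to be chosen later, let
$$x=\eta^2+x_0,\qquad\lambda=x+\beta.$$
Since $x+b=\eta^2+a\beta^2$, we have
\begin{equation}\label{Aform}
A(x)=a\lambda^2+\eta^2.
\end{equation}
For the same reason,
$$ax^3+abx^2=a(x\eta)^2+(a\beta x)^2,\qquad bx=b^2+b\eta^2+ab\beta^2.$$
Putting $c_0=c+ab\beta^2$, we deduce that
$$P(x)=(x+b+a\beta x)^2+a(x^3+x\eta+ax)^2+b\eta^2+c_0.$$
We multiply this equality by $\lambda^2$ and then apply \eqref{rules}. This gives
$$\lambda^2P(x)\equiv\lambda(x^3+x\eta+ax)+\lambda^2(b\eta^2+c_0).$$
Since $\lambda x^3=x^4+\beta x^3\equiv\beta x^3$, we arrive at
\begin{equation}\label{Rform}
\lambda^2P(x)\equiv\beta x^3+\lambda x(\eta+a)+\lambda^2(b\eta^2+c_0).
\end{equation}

\vspace{0.5em}
\textit{\underline{Second step (the choice of $\eta$)}}:

We expand the right hand side of \eqref{Rform} as a polynomial in $\eta$, using $x=\eta^2+x_0$ and $\lambda=\eta^2+x_0+\beta$. It has degree at most $6$, and the coefficient of $\eta^6$ is $\beta+b=ab^2$. All its terms of odd degree come from
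$$\lambda x\eta=\eta^5+\beta\eta^3+x_0(x_0+\beta)\eta.$$
Hence there are $e_0,e_1,e_2,e_4\in K$, independent of $\eta$, such that
$$\lambda^2P(x)\equiv ab^2\eta^6+\eta^5+e_4\eta^4+\beta\eta^3+e_2\eta^2+e_1\eta+e_0.$$
Now $ab^2\eta^6=a(b\eta^3)^2\equiv b\eta^3$. Using $\beta+b=ab^2$ a second time, we get
$$\lambda^2P(x)\equiv\eta^5+e_4\eta^4+ab^2\eta^3+e_2\eta^2+e_1\eta+e_0.$$
By Lemma \ref{quintic} we can choose $\eta\in K$ so that the right hand side lies in $M_a$. For this choice there exist $\zeta,\gamma\in K$ with
\begin{equation}\label{solved}
\lambda^2P(x)=\zeta^2+a\gamma^2+\gamma.
\end{equation}

\vspace{0.5em}
\textit{\underline{Third step (the choice of $y$ and $z$)}}:

If $\lambda\neq0$, set $y=\gamma/\lambda^2$ and $z=\eta y+\zeta/\lambda$. By \eqref{Aform} and \eqref{solved},
$$z^2+A(x)y^2+y=\frac{\zeta^2}{\lambda^2}+a\lambda^2y^2+y=\frac{\zeta^2+a\gamma^2+\gamma}{\lambda^2}=P(x).$$
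If $\lambda=0$, then $A(x)=\eta^2$ and we take $y=P(x)$ and $z=\eta y$. In both cases $(x,y,z)$ solves \eqref{conicbundle}.
\end{proof}

\subsection{Proof of the main Theorem}

The induction below is the usual d\'evissage for upper bounds (compare \cite{Ledet,TV}), applied to blocks of three coordinates.

\begin{prop}\label{normalform}
Let $K$ be any field of characteristic $2$. Every element of $W_n(K)$ is equivalent to a vector $(u_0,\dots,u_{n-1})$ with $u_{3j+2}=0$ for all $0\leq j<\lfloor n/3\rfloor$.
\end{prop}

\begin{proof}
Let $0\leq j<\lfloor n/3\rfloor$ and suppose that $u\in W_n(K)$ satisfies $u_{3i+2}=0$ for all $i<j$. By Proposition \ref{three} there is $w'\in W_3(K)$ such that the third coordinate of $(u_{3j},u_{3j+1},u_{3j+2})+\phi(w')$ is zero. Choose $w\in W_{n-3j}(K)$ with truncation $w'$. By Remark \ref{tails} with $m=3j$, the vector $u+\phi(\iota(w))$ has the same first $3j$ coordinates as $u$, and its coordinate of index $3j+2$ is zero. The statement follows by induction on $j$.
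\end{proof}

\begin{restated}{Theorem \ref{mainthm}}
Let $k$ be any field of characteristic $2$. Then $\ed_k(G_3)=2$, and $\ed_k(G_n)\leq\lceil 2n/3\rceil$ for all $n\geq1$. In particular, Conjecture \ref{conj} fails for $G_n$ for every $n\geq3$, and $n_V(G)-\ed_k(G)$ is unbounded on infinitesimal commutative unipotent $k$-group schemes.
\end{restated}

\begin{proof}
By Lemma \ref{torsors} and Proposition \ref{normalform}, a $G_n$-torsor over a field $K\supseteq k$ is represented by a vector with at most $n-\lfloor n/3\rfloor=\lceil2n/3\rceil$ non-zero coordinates. It descends to the subfield that they generate over $k$, which proves the upper bound. Together with Proposition \ref{lower}, this gives $\ed_k(G_3)=2$. Finally $n_V(G_n)=n$, so
$$n_V(G_n)-\ed_k(G_n)\geq\lfloor n/3\rfloor,$$
and the last assertions follow.
\end{proof}

\section{Versal rational actions}\label{actions}

In this section $k$ is algebraically closed of characteristic $2$. We describe the action that realizes the equality $\ed_k(G_3)=2$.

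\begin{defi}[Versal torsor]
A $G$-torsor over a $k$-variety $B$ is \textit{versal} if, for every infinite field $K\supseteq k$, every $G$-torsor over $K$ occurs as its fibre over a dense set of $K$-points of $B$.
\end{defi}

If the generic fibre of a versal torsor descends to a field of transcendence degree $d$, then $\ed_k(G)\leq d$ \cite[\S6]{BF}.

\begin{rmk}\label{versal}
The $G_3$-torsor $\phi\colon W_3\rightarrow W_3$ is versal. This follows from Lemma \ref{torsors}, since each coset $u+\phi(W_3(K))$ is dense when $K$ is infinite. Truncation gives a surjection $H^1(K,G_3)\rightarrow H^1(K,G_2)$, so the induced $G_2$-torsor over $W_3$ is versal too. By Proposition \ref{lower}, neither generic fibre descends to a field of transcendence degree at most one.
\end{rmk}

\begin{example}\label{cubicsurface}
Let $S\subseteq W_3$ be the inverse image under $\phi$ of the plane $u_2=0$. By Lemma \ref{equation} with $a=b=c=0$, its equation is
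$$z^2+xy^2+y+x^2=0.$$
The derivative with respect to $y$ is $1$, so $S$ is smooth. In terms of $z'=z+x$ the equation reads $xy^2=z'^2+y$, so $S$ is integral and rational. By construction $S$ is a $G_3$-torsor over $\A^2_k$. By \eqref{addition}, the point $(t^4,t^2,t)$ of $G_3$, where $t^8=0$, acts by
$$(x,y,z)\mapsto\big(x+t^4,\ \ y+t^2+t^4x,\ \ z+t+t^2y+t^4(xy+x^3)+t^6x\big).$$
\end{example}

We will use Blanchard's lemma: if $f\colon Y\rightarrow Y'$ is a proper morphism of varieties with $f_*\mathcal{O}_Y=\mathcal{O}_{Y'}$, then any action of a connected algebraic group scheme on $Y$ descends to $Y'$ \cite[Theorem 7.2.1]{Brion}.

\begin{restated}{Proposition \ref{surface}}
The group scheme $G_3$ acts freely on the smooth rational surface $S$, and there is a dominant $G_3$-equivariant rational map $W_3\dashrightarrow S$. However, $S$ is not equivariantly birational to any smooth projective surface with a regular $G_3$-action.
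\end{restated}

\begin{proof}
The first assertion is Example \ref{cubicsurface}. Let $v$ be the generic point of $W_3$, let $u=\phi(v)$, and let $K=k(u_0,u_1,u_2)$ be the field of invariants. By Proposition \ref{three} there is $w\in W_3(K)$ with $u+\phi(w)=(r,s,0)$. Since $w$ is invariant, $v\mapsto v+w$ defines an equivariant rational map $W_3\dashrightarrow S$. By Remark \ref{versal}, $r$ and $s$ are algebraically independent, so this map is dominant.

Suppose now that $S$ is equivariantly birational to a smooth projective surface $Y$ with a regular action. By Blanchard's lemma we may assume that $Y$ is $\Pj^2_k$ or a Hirzebruch surface. In the first case $G_3$ lifts to $\mathrm{SL}_3$, because it is infinitesimal and $\mathrm{SL}_3\rightarrow\mathrm{PGL}_3$ is \'etale. Being unipotent, it then fixes a point, which we blow up. Thus we may assume that $Y$ is a Hirzebruch surface.

Let $Y\rightarrow\Pj^1_k$ be a ruling. The action descends to $\Pj^1_k$, and we claim that the subgroup $H=\ker(F^2\colon G_3\rightarrow G_3)\simeq G_2$ acts trivially there. The subgroup schemes of $G_3$ are its Frobenius kernels, so otherwise the image of $G_3$ in $\mathrm{PGL}_2$ is $G_2$ or $G_3$. A faithful action of an infinitesimal subgroup scheme of $W_n$ is generically free \cite[Corollary 6.2 and Remark 6.3]{Gouthier}. The dominant equivariant map $W_3\dashrightarrow\Pj^1_k$ would then make one of the two generic fibres of Remark \ref{versal} descend to the function field of a curve. This is impossible, and the claim follows.

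If $Y=\Pj^1_k\times_k\Pj^1_k$, the claim applied to both rulings shows that $H$ acts trivially on $Y$, a contradiction. Otherwise $Y$ has a section of negative self-intersection. This section is a reduced isolated point of the Hilbert scheme, so it is $H$-stable. Hence $H_{k(\Pj^1)}$ acts faithfully on the generic fibre of the ruling and fixes a rational point of it. It therefore embeds in $\G_a\rtimes\G_m$, and so in $\G_a$ since it is unipotent. This contradicts $n_V(H)=2$.
\end{proof}

\end{document}
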